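# A commutator-free proof of the Drivas–Eyink singularity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drivas and Eyink proved that Leray solutions whose energy dissipation vanishes no faster than $\nu^\alpha$ cannot be bounded in $L^3_tB^{s,\infty}_3$ for any $s>(1+\alpha)/(3-\alpha)$. We prove this by testing the equation with $(1-\ell^2\Delta)^{-1}u$. For this test function, integration by parts controls the energy flux, and no commutator estimate or nonlinear increment identity is needed. As a complement, we determine exactly which Besov exponents of the data make the theorem true.

## 1. Statement and background

### Notation

Let $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$, $d\ge2$, carry the normalized measure, so that $\|\cdot\|_2\le\|\cdot\|_3$. Write $\langle\cdot,\cdot\rangle$ for the $L^2$ inner product. For $0<s\le1$ put

$$[g]_{s,p}=\sup_{h\in\mathbb R^d\setminus\{0\}}\frac{\|g(\cdot+h)-g\|_p}{|h|^s},\qquad \|g\|_{B^{s,\infty}_p}=\|g\|_p+[g]_{s,p}.$$

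Let $b(u,v,w)=\int_{\mathbb T^d}(u\cdot\nabla v)\cdot w$. For smooth fields we have the usual cancellation

$$b(u,z,z)=\tfrac12\int u\cdot\nabla|z|^2=0\qquad\text{if }\operatorname{div}u=0.\tag{1}$$

Let $u_0\in L^2$ and $f\in L^2(0,T;L^2)$ be divergence-free. A *weak solution* is a divergence-free, weakly continuous map $u:[0,T]\to L^2$ such that

$$\langle u(t),\phi\rangle=\langle u_0,\phi\rangle+\int_0^t\Big(b(u,\phi,u)+\nu\langle u,\Delta\phi\rangle+\langle f,\phi\rangle\Big)dt'\tag{2}$$

for all $t$ and all smooth divergence-free $\phi=\phi(x)$. Every Leray solution is a weak solution, after modification on a null set of times. The energy lost by time $t$, and its supremum, are

$$D(t)=\tfrac12\|u_0\|_2^2-\tfrac12\|u(t)\|_2^2+\int_0^t\langle f,u\rangle\,dt',\qquad \mathcal D=\sup_{0\le t\le T}D(t).$$

Drivas and Eyink [DE] state their results for the dissipation measure $\varepsilon[u]$ of a Leray solution. This is the measure in the local balance $\partial_t\frac12|u|^2+\operatorname{div}(\cdots)=u\cdot f-\varepsilon[u]$. Its total mass is at most $\mathcal D$, so it suffices to bound $\mathcal D$.

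To see this, test the local balance with $\psi\in C_c^\infty(0,T)$, which gives $\int\psi\,d\varepsilon[u]=-\int\psi'D\,dt$. The energy inequality says that $D\ge0$. Hence the right side is at most $\mathcal D$ whenever $\psi$ increases from $0$ to $1$ and then decreases to $0$. Now let $\psi\uparrow1$.

### Results

**Theorem 1 (dissipation bound).** *Let $s,\sigma\in(0,1]$ and $\nu\ge0$. Let $u\in L^3(0,T;B^{s,\infty}_3)$ be a weak solution with $u_0\in B^{\sigma,\infty}_2$ and $f\in L^2(0,T;B^{\sigma,\infty}_2)$. Put*

$$A=[u_0]_{\sigma,2},\qquad F=\big\|[f]_{\sigma,2}\big\|_{L^2(0,T)},\qquad M=\big\|[u]_{s,3}\big\|_{L^3(0,T)}.$$

*Then, for every $\ell>0$,*

$$\mathcal D\le C_d\Big(A^2\ell^{2\sigma}+T^{1/6}FM\,\ell^{\sigma+s}+T^{1/3}M^2\,\nu\ell^{2s-2}+M^3\ell^{3s-1}\Big).\tag{3}$$

For $\sigma=s$, $0<\nu\le1$ and $\ell=\nu^{1/(1+s)}$, this gives $\mathcal D=O(\nu^{(3s-1)/(1+s)})$, which is Lemma 1 of [DE].

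**Theorem 2 (the Drivas–Eyink theorem).** *Let $\alpha\in[0,1)$, $\sigma_\alpha=\frac{1+\alpha}{3-\alpha}$, and $\frac{2\alpha}{3-\alpha}<\sigma\le1$. Let $u^\nu$, $0<\nu\le1$, be Leray solutions with $u_0^\nu$ bounded in $B^{\sigma,\infty}_2$ and $f^\nu$ bounded in $L^2(0,T;B^{\sigma,\infty}_2)$. Suppose that*

$$\int_0^T\!\!\int_{\mathbb T^d}\varepsilon[u^\nu]\ge\nu^\alpha L(\nu),$$

*where $L>0$ and $L(c\nu)/L(\nu)\to1$ as $\nu\to0$ for every $c>0$. Then, for every $\epsilon>0$, the family $u^\nu$ is unbounded in $L^3(0,T;B_3^{\sigma_\alpha+\epsilon,\infty})$.*

The printed statement of [DE, Theorem 1] says only that the data lie in these spaces "for some $\sigma\in(0,1]$". Its proof applies their Lemma 1, and so uses bounds uniform in $\nu$ with $\sigma>\sigma_\alpha$. Since $\frac{2\alpha}{3-\alpha}<\sigma_\alpha$, Theorem 2 contains the result proved there.

Section 3 shows that uniform bounds are necessary, as is a lower bound on $\sigma$ when $\alpha>0$. It also proves the theorem for every remaining $\sigma$ for which it is true. The separate result of [DE] on limiting Euler solutions is not our subject.

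### Previous proofs

The proof in [DE] mollifies the equation and estimates the commutator $\overline{u\otimes u}-\bar u\otimes\bar u$ by the identity of Constantin, E and Titi [CET].

De Rosa, Drivas, Inversi and Isett [DDII, Corollary 4.5] recover the quasi-singularity bound from a local decomposition of the dissipation. That decomposition contains the pressure and the divergence of the same commutator. See also [D, Proposition 3.11 and Corollary 3.12] for a recent exposition in the setting of smooth solutions.

Other established ways to bound the flux are the cubic increment identity of Duchon and Robert [DR], Littlewood–Paley theory [CCFS], and a heat-flow commutator estimate [IO].

These devices address the same obstacle. If $v$ is a smoothing of $u$ at scale $\ell$ and $w=u-v$, then

$$b(u,v,u)=b(w,v,w)+b(v,v,w).$$

Hölder's inequality gives the desired bound $\ell^{3s-1}$ for the first term. For the second it gives only $\ell^{2s-1}$, because the first factor $v$ is not small.

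### What is new

We choose $v$ so that $w=-\ell^2\Delta v$. The difficult term is then $-\ell^2b(v,v,\Delta v)$, the stretching term of the textbook enstrophy estimate. One integration by parts bounds it by $\ell^2\|\nabla v\|_3^3$.

Even in their shortest, space-integrated form, the arguments based on [CET] or [DR] have three ingredients:

1. linear smoothing estimates;
2. a smoothed energy balance;
3. a nonlinear increment identity, together with its estimate.

Our proof keeps the first two and needs only (1) in place of the third. Moreover, a single linear quantity controls the flux, the viscous term, the initial data and the force. To my knowledge this proof is new, as is the sharp condition on the data in Section 3.

The ingredients are classical. The operator $(1-\ell^2\Delta)^{-1}$ is the Yosida, or Helmholtz, regularization. Germano [G] used it as a turbulence filter and expressed its subgrid stress through derivatives of $v$. Identity (6) below is a relative of his formula, although we do not use that formula. The quantity $\frac12\langle u,v\rangle$ is the energy of the Navier–Stokes-alpha model [FHT]. Johnson [J] gave an exact relation between flux and stretching for Gaussian filters. Subtracting a smoothed energy balance and then optimizing in $\ell$ is the strategy of [DE].

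## 2. The proof

Fix $\ell>0$ and define linear operators

$$Rg=(1-\ell^2\Delta)^{-1}g,\qquad Wg=\big(g-Rg,\ \ell\nabla Rg\big).$$

Write $v=Ru$ and $w=u-v$. Both fields are divergence-free, and

$$w=-\ell^2\Delta v,\qquad |Wu|^2=|w|^2+\ell^2|\nabla v|^2.$$

**Step 1: the linear estimate.** For $0<s\le1$ and $p\in\{2,3\}$,

$$\|Wg\|_p\le C_d\,\ell^s[g]_{s,p}.\tag{4}$$

Indeed, $Rg(x)=\int_{\mathbb R^d}G(h)g(x-\ell h)\,dh$, where $G=\int_0^\infty e^{-\tau}H_\tau\,d\tau$ and $H_\tau$ is the heat kernel on $\mathbb R^d$. By the scaling of $H_\tau$,

$$\int(G+|\nabla G|)(1+|h|)\,dh\le C_d\int_0^\infty e^{-\tau}(1+\tau^{-1/2})(1+\tau^{1/2})\,d\tau<\infty.$$

In particular, $R$ and $\nabla R$ are bounded on $L^p$. Since $\int G=1$ and $\int\nabla G=0$,

$$Wg(x)=\int\big(-G(h),\nabla G(h)\big)\otimes\big(g(x-\ell h)-g(x)\big)\,dh.$$

Minkowski's inequality gives (4).

**Step 2: integration by parts.** For $g,u\in L^2$,

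$$\langle g,w\rangle=\langle g-Rg,w\rangle-\ell^2\langle Rg,\Delta v\rangle=\langle Wg,Wu\rangle.\tag{5}$$

For smooth divergence-free $u$,

$$\begin{aligned}b(u,v,u)=b(u,v,w)&=b(w,v,w)-\ell^2b(v,v,\Delta v)\\&=b(w,v,w)+\ell^2\sum_{j=1}^db(\partial_jv,v,\partial_jv).\end{aligned}\tag{6}$$

Here we used (1) twice, to discard $b(u,v,v)$ and $b(v,\partial_jv,\partial_jv)$. Therefore

$$|b(u,v,u)|\le\int|\nabla v|\,|Wu|^2\le\ell^{-1}\|Wu\|_3^3.\tag{7}$$

Both ends of (7) are continuous in $u\in L^3$, so (7) holds for every divergence-free $u\in L^3$.

**Step 3: test the equation with $v$.** Since $R$ is self-adjoint,

$$\tfrac12\langle u,v\rangle\Big|_0^t=\int_0^t\Big(b(u,v,u)+\nu\langle u,\Delta v\rangle+\langle f,v\rangle\Big)dt'.\tag{8}$$

To justify this, note that a Fejér mean of $v$ is a finite sum $v_N=\sum_ic_i\langle u,\phi_i\rangle\phi_i$, with real constants $c_i$ and real divergence-free Fourier modes $\phi_i$. Equation (2) and the chain rule for $\frac12\sum_ic_i\langle u,\phi_i\rangle^2$ give (8) with $v_N$ in place of $v$. We may let $N\to\infty$ because $u$, $v$, $\nabla v$ and $\Delta v=-\ell^{-2}w$ belong to $L^3((0,T)\times\mathbb T^d)$, and the endpoint values belong to $L^2$.

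Now insert $u=v+w$ in the definition of $D(t)$ and use (8):

$$D(t)=-\tfrac12\langle u,w\rangle\Big|_0^t+\int_0^t\Big(\langle f,w\rangle+\frac{\nu}{\ell^2}\langle u,w\rangle-b(u,v,u)\Big)dt'.\tag{9}$$

By (5), $\langle u,w\rangle=\|Wu\|_2^2\ge0$, so the endpoint term at time $t$ may be dropped. Then (5) and (7) give

$$\mathcal D\le\tfrac12\|Wu_0\|_2^2+\int_0^T\Big(\|Wf\|_2\|Wu\|_2+\frac{\nu}{\ell^2}\|Wu\|_2^2+\frac1\ell\|Wu\|_3^3\Big)dt.\tag{10}$$

Apply $\|Wu\|_2\le\|Wu\|_3$, estimate (4), and Hölder's inequality in time. This yields (3) term by term and proves Theorem 1. ∎

**Proof of Theorem 2.** Write $a=\sigma_\alpha$. Then $\alpha=\frac{3a-1}{1+a}$, and the hypothesis on $\sigma$ reads $\sigma>\frac{3a-1}2$.

If the conclusion fails, then $u^\nu$ is bounded in $L^3(0,T;B^{s,\infty}_3)$ for some $s\in(a,1)$, because the Besov spaces are nested. Take $\ell=\nu^{1/(1+a)}$, so that

$$\nu^\alpha=\ell^{3a-1}=\nu\ell^{2a-2}.$$

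Since $\sigma>\frac{3a-1}{2}$ and $s>a>\frac{3a-1}2$, each term of (3) is $O(\nu^{\alpha+\delta})$ for some $\delta>0$. Hence $L(\nu)=O(\nu^\delta)$. But $L(\nu/2)/L(\nu)\to1$ implies $L(2^{-n})^{1/n}\to1$, a contradiction. ∎

**Remark.** Take $\nu=0$, $f=0$ and $s>1/3$, and let $\ell\to0$ in (9). The endpoint terms vanish because $Rg\to g$ in $L^2$, and the flux vanishes by (7) and (4). Thus $D(t)=0$. So the energy conservation theorem of [CET] also follows without a commutator.

## 3. The exact hypothesis on the data

This section is not used in the proof above. It settles the small values of $\sigma$ that the wording of [DE, Theorem 1] allows but its proof does not treat. We keep $a=\sigma_\alpha$ and note that $a-\alpha=(1-\alpha)^2/(3-\alpha)>0$. Implicit constants are independent of $\nu$.

**Proposition 3.** *Let $\alpha\in[0,1)$ and $\sigma\in(0,1]$. The statement of Theorem 2, with the restriction $\sigma>\frac{2\alpha}{3-\alpha}$ removed, is true for the pair $(\alpha,\sigma)$ if and only if both of the following hold:*

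- **(A)** $\sigma\ge2a-1$;
- **(B)** *either $a\ge\frac23$, or $(2-3\alpha)\sigma\ge\alpha(2-3a)$.*

*If the bounds on the data are not required to be uniform in $\nu$, the statement is false for every pair.*

**Proof of sufficiency.** Suppose that $u^\nu$ is bounded in $L^3(0,T;B_3^{s,\infty})$ for some $s\in(a,1)$. If $a<\frac23$, decrease $s$ so that $a<s<\frac23$. As before, it suffices to prove $\mathcal D=O(\nu^{\alpha+\delta})$ for some $\delta>0$.

Let $\ell=\nu^{1/(1+a)}$ and $0<r\le\ell$. Repeat Section 2 with $\ell^2$ replaced by the time-dependent parameter

$$\lambda(t)=\min(r^2+\nu t,\ \ell^2).$$

The coefficients $c_i$ in Step 3 are now Lipschitz in time. Differentiating the multiplier $(1+\lambda|k|^2)^{-1}$ adds $-\frac12\lambda'\|\nabla v\|_2^2$ to the integrand of (8). Since $0\le\lambda'\le\nu$, the resulting extra term in (9) is at most $\frac{\nu}{2\lambda}\|Wu\|_2^2$.

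Thus (10) holds at scale $\sqrt{\lambda(t)}$, with a factor $\frac32$ on the viscous term. Using (4), $s>\frac13$ and Hölder's inequality, we get

$$\begin{aligned}\mathcal D&\lesssim r^{2\sigma}+\ell^{\sigma+s}+\ell^{3s-1}+\nu\Big(\int_0^T\lambda^{3s-3}dt\Big)^{1/3}\\&\lesssim r^{2\sigma}+\ell^{\sigma+s}+\ell^{3s-1}+\nu\ell^{2s-2}+I,\end{aligned}$$

where

$$I=\nu^{2/3}\Big(\int_{r^2}^{\ell^2}y^{3s-3}dy\Big)^{1/3}.$$

By (A) and $s>a$, each of the three middle terms is at most $\nu^\alpha\ell^{s-a}$. Take $r=\min(\ell,\nu^\rho)$ with $\rho>\frac{\alpha}{2\sigma}$. Then $r^{2\sigma}\le\nu^{2\sigma\rho}$ is also small enough. It remains to bound $I$.

If $a\ge\frac23$, then $s>\frac23$. Since $\ell^2\le\nu$,

$$I\lesssim\nu^{2/3}\ell^{2s-4/3}\le\nu\ell^{2s-2}.$$

If $a<\frac23$, then (B) allows us to choose $\rho$ with

$$\frac{\alpha}{2\sigma}\le\frac{2-3\alpha}{2(2-3a)}<\rho<\frac{2-3\alpha}{2(2-3s)}.$$

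Either $r=\ell$ and $I=0$, or $r=\nu^\rho$ and $I\lesssim\nu^{\frac23(1-\rho(2-3s))}$. The last exponent exceeds $\alpha$ by the upper bound on $\rho$.

**Proof of necessity.** For an integer $k\ge1$, let $U_k=\sin(kx_2)e_1$. Then

$$\operatorname{div}U_k=0,\qquad U_k\cdot\nabla U_k=0,\qquad \Delta U_k=-k^2U_k,\qquad \|U_k\|_{B^{s,\infty}_p}\le3k^s.$$

The solutions below are smooth, so their total dissipation equals $\mathcal D=\nu\int_0^T\|\nabla u\|_2^2\,dt$.

*Suppose (A) fails.* Then $\sigma<2a-1<a$. For $s\in(a,1)$, take the steady solution

$$u^\nu=k^{-s}U_k,\qquad f^\nu=\nu k^{2-s}U_k,\qquad k=\big\lceil\nu^{-1/(2+\sigma-s)}\big\rceil.$$

The data satisfy the required uniform bounds, $u^\nu$ is bounded in $L^3(0,T;B^{s,\infty}_3)$, and

$$\mathcal D=\tfrac12T\nu k^{2-2s}\gtrsim\nu^{(\sigma+s)/(2+\sigma-s)}.$$

At $s=a$, this exponent is less than $\alpha$ exactly when $\sigma<2a-1$. Taking $s$ slightly larger than $a$ gives a counterexample, with $L$ constant.

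*Suppose (B) fails.* Then $a<\frac23$ and $\sigma<\alpha\frac{2-3a}{2-3\alpha}<a$. For $s\in(a,\frac23)$, take

$$u^\nu=k^{-\sigma}e^{-\nu k^2t}U_k,\qquad f^\nu=0,\qquad k=\big\lceil\nu^{-1/(2+3\sigma-3s)}\big\rceil.$$

The initial data are bounded in $B^{\sigma,\infty}_2$, and

$$\int_0^T\|u^\nu\|^3_{B^{s,\infty}_3}\,dt\lesssim\frac{k^{3s-3\sigma}}{\nu k^2}\le1.$$

Since $\sigma<s$, we have $\nu k^2\ge1$. Hence

$$\mathcal D=\tfrac14k^{-2\sigma}\big(1-e^{-2\nu k^2T}\big)\gtrsim\nu^{2\sigma/(2+3\sigma-3s)}.$$

At $s=a$, this exponent is less than $\alpha$ because (B) fails. Taking $s$ slightly larger than $a$ again gives a counterexample.

*Suppose no uniform bound is imposed on the data.* Use the steady solution above with any $s\in(a,1)$ and $k=\lceil\nu^{-1/(2-2s)}\rceil$. Its data are smooth for each $\nu$, it is bounded in $L^3(0,T;B^{s,\infty}_3)$, and $\mathcal D\ge T/2$. ∎
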